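# Algebraic Trapping near Small Islands

Claude

*Autonomous unpublished manuscript*

## Abstract

Stochastic orbits of an area-preserving mapping can stay near an island for a very long time. For the quadratic mapping that describes a small island, Karney found numerically that the survival probability $P_t$ decays algebraically at most values of the parameter $K$. This paper proves an algebraic lower bound for a set of parameters of positive measure. There is an absolute constant $p$ such that $P_t\ge t^{-p}$ for all large $t$, for every $K$ in $(0,\varepsilon)$ outside a set whose measure is smaller than any power of $\varepsilon$. The same holds near the third-order resonance, for high-order accelerator modes of the standard mapping, and after any analytic tangent bifurcation with nonzero Stokes constant. The exponent $p$ is not computed.

## Introduction

Transport in Hamiltonian systems is often estimated by treating the stochastic motion as a random walk. The usual test case is the standard mapping (Chirikov, 1979),
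$$S_k:\qquad r'=r+k\sin\theta,\qquad \theta'=\theta+r'.$$
The estimate can fail badly when there is a small island. Karney (1983, 1984) reduced the motion near such an island to the quadratic mapping
$$Q_K:\qquad y'=y+2(x^2-K),\qquad x'=x+y'.$$
He recorded the fraction $P_t$ of visits to a square $\mathcal B$ around the island that last longer than $t$. At most of the values of $K$ that he tried, the decay was algebraic.

We define this fraction by means of area, as in Meiss (1997). Let $A_t$ be the area of the set of points whose iterates of orders $0,\dots,t$ lie in $\mathcal B$ and whose next iterate does not. Then $A_t$ is nonincreasing, and we put $P_t=A_t/A_0$. This is Karney's quantity when his orbit samples the entering points uniformly.

The slow decay is commonly attributed to a tree of islands around islands (Meiss and Ott, 1986). Exponents have been obtained from models and computations (Chirikov and Shepelyansky, 1999; Cristadoro and Ketzmerick, 2008; Alus *et al.*, 2014). Rigorous results on algebraic decay concern mappings built around a neutral fixed point (Liverani and Martens, 2005; Pesin *et al.*, 2020), which is an exceptional occurrence in a family. For the standard mapping, Duarte (1994) and Gorodetski (2012) found many islands at generic large parameters, and positive metric entropy has recently been proved (OpenAI, 2026; Slijepčević, 2026). These results do not estimate trapping times. I know of no earlier proof of a power-law lower bound for $Q_K$ or $S_k$ on a set of parameters of positive measure.

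**Theorem 1.** *There is an absolute constant $p<\infty$ with the following property. Let $K_0$ be $0$ or $9/16$, and let $\mathcal B$ be any closed square with $(-\sqrt{K_0},0)$ in its interior. Then*
$$P_t\ge t^{-p}\quad\text{for all sufficiently large }t$$
*holds for every $K>0$ with $|K-K_0|<\varepsilon$, apart from a set whose measure is $O(\varepsilon^N)$ for every $N$.*

We first show that the stochastic layer of a small island contains copies of the standard mapping, with finely spaced values of $k$. These contain smaller islands, which are connected to the outside and have layers of their own. The construction can be repeated most safely on nearly integrable islands, but their layers are exponentially thin, and using them throughout would not give a power law. We therefore keep them in reserve, and use them so rarely that the loss in the logarithm of the area is bounded on average.

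## Derivation of Mapping

A *family* is an area-preserving mapping $g_\mu(z)$ that is holomorphic in $(z,\mu)$ near a closed polydisc and real for real arguments. Families are compared in the supremum norm. We consider two bifurcations, each placed at $z=0$, $\mu=0$.

- *Tangent bifurcation.* The linear part of $g_0$ is unipotent. In suitable linear coordinates, the formal Hamiltonian whose time-one map is $g$ equals $\frac12y^2-\frac23x^3+2\mu x$ plus terms of higher weight, where $x,y,\mu$ have weights $2,3,4$. We take $\mu>0$ and put $F=g$.
- *Third-order resonance.* A fixed point has eigenvalues $e^{\pm i\omega(\mu)}$ with $\omega(0)=2\pi/3$ and $\omega'(0)\ne0$, and $g_0^3-\mathrm{id}$ has a nonzero quadratic part. We allow either sign of $\mu$ and put $F=g^3$.

For $Q_K$ these occur at $K=0$ and $K=9/16$. In both cases $F$ has a saddle with multipliers $e^{\pm h}$, where $h$ is of order $\mu^{1/4}$ or $|\mu|$ respectively. Put
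$$\delta=h/2,\qquad \lambda=2\pi/h .$$
We use $\lambda$ as the parameter, with $\operatorname{Re}\lambda$ large and $|\operatorname{Im}\lambda|\le1$.

The method of this section is Lazutkin's. It was applied to these bifurcations by Gelfreich (2000) and Moutsinas (2016). We give the argument because we need complex parameters and uniformity in the family.

### An approximate separatrix

Let $v=\delta^2-\zeta^2$ and $\rho=|\zeta|+|\delta|$, and let $\varphi$ be the time-one map of $\dot\zeta=v$. For any $M$ there is a curve $Z(\zeta)$, holomorphic in $(\zeta,\delta)$ near zero, such that $Z(\pm\delta)$ are saddles on one orbit of $g$ and
$$F(Z(\zeta))=Z(\varphi(\zeta))+O(|v|^2\rho^M).\tag{1}$$
To construct it, approximate $F$ to high order by the time-one map of a polynomial Hamiltonian $H$, and consider the level through the saddles.

In the tangent case, the Morse lemma and Weierstrass preparation put this level in the form $Y^2=(x-x_s)^2(x-x_0)$. Parametrize it by $x=x_0+3\zeta^2$. This gives
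$$Z=\big(3\zeta^2-2\delta^2+O(\rho^3),\ 6\zeta v+O(\rho^4)\big).$$

In the resonant case, take $H$ in Birkhoff normal form, so that its three saddles have the same energy. Subtract that energy, and choose coordinates $u_1,u_2,u_3$ in $(z,\mu)$-space whose axes are the three curves of saddles. Then $H$ vanishes to second order on each axis, and its cubic part is a nonzero multiple of $u_1u_2u_3$. After the substitution $u_3=u_1u_2\chi$ it is divisible by $u_1^2u_2^2$, and the implicit function theorem solves $H=0$ for $\chi$. This gives a smooth invariant curve through two of the saddles.

In either case an affine change of $\zeta$ puts the zeros of the vector field on the curve at $\pm\delta$, with eigenvalues $\mp2\delta$. The reciprocal of the field then differs from $1/v$ by a holomorphic function, so a holomorphic change of $\zeta$ makes the field exactly $v$.

The true saddles, multipliers and eigendirections differ from those of $H$ by a high power of $\delta$. Correct them by changing $\mu(\delta)$ and adding a cubic polynomial in $\zeta$ to $Z$. The error then has double zeros at $\pm\delta$, which proves (1). All these steps depend continuously on the family.

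### The invariant manifolds

Put $\zeta=\delta\tanh\delta t$, which has poles at $t=\pm i\lambda/2$. For a large fixed $R$, let
$$D=\{\operatorname{Re}t\le5,\ |\operatorname{Im}t|\le|\lambda|,\ |t\pm i\lambda/2|\ge R\}.$$
Let $d$ be the distance to the nearer pole. For $\operatorname{Re}t\ge-|\lambda|$ we have $\rho\asymp1/d$ and $|v|\asymp1/d^2$. Further left, $\rho\asymp|\delta|$ and $|v|\asymp|\delta^2e^{ht}|$. Hence, for $a\ge1$ and $b\ge0$,
$$\sum_{n\ge1}(|v|^a\rho^b)(t-n)\le C\,(|v|^a\rho^{b-1})(t),\qquad t\in D.\tag{2}$$

Choose a holomorphic vector $\mathbf n(\zeta)$ with $Z'\wedge\mathbf n=1$. In the resonant case it can be taken bounded. In the tangent case, let $\zeta_0=O(\delta^2)$ be the zero of $Z_1'$ and take
$$\mathbf n_1=-\frac{(\zeta_0-\delta)^2}{Z_2'(\zeta_0)(\zeta-\delta)^2},\qquad \mathbf n_2=\frac{1+Z_2'\mathbf n_1}{Z_1'}.$$
This is $O(\rho^{-2})$ on $D$.

Use local coordinates $Z(\zeta)+q\,\mathbf n(\zeta)$, with $q$ corrected at second order to make them area-preserving. By (1) and preservation of area, for $|q|\le|v|^2$ the image of $(\zeta,q)$ is
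$$\big(\varphi(\zeta)+O(\rho^{-C}q),\ q/\varphi'(\zeta)+O(\rho^{-C}q^2)\big)+O(|v|^2\rho^{M-C}),$$
with $C$ independent of $M$. Put $E=vq$ and note that $v\circ\varphi=\varphi'v$. Fixing first $N\ge5$ and then $M$ large enough, we obtain
$$F(t,E)=\big(t+1+O(|v|\rho^3),\ E+O(|v|^3\rho^N)\big)\quad\text{for }|E|\le|v|^3\rho^{N-2}.\tag{3}$$

We seek $\Gamma^u(t)=(t+\chi^u(t),E^u(t))$ with $F\Gamma^u(t)=\Gamma^u(t+1)$. Summing the errors in (3) over $t-1,t-2,\dots$ gives a fixed point equation. By (2), it maps the ball $|\chi^u|\le|v|\rho$, $|E^u|\le|v|^3\rho^{N-2}$ holomorphically into a ball smaller by a factor $O(1/R)$. By Cauchy's estimate it is a contraction on the half ball. Thus
$$\chi^u=O(|v|\rho^2),\qquad E^u=O(|v|^3\rho^{N-1}).$$
By uniqueness, $\Gamma^u$ is a holomorphic function of $\xi=e^{ht}$ for $|\xi|<\frac12$. It parametrizes the unstable manifold of $Z(-\delta)$. The stable manifold $\Gamma^s$ of $Z(\delta)$ is constructed in the same way on $-D$. It obeys the same bounds in our coordinates on $D\cap(-D)$.

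For real $\lambda$, the other branch of the unstable manifold is $\gamma(s)=\Gamma^u(i\lambda/2+s)$, with $s$ real and negative. We call $\gamma([-2R-2,-2R])$ the *outer arc*.

The construction also works at $\delta=0$, with $\zeta=1/s$. Suppose that $\lambda\to\infty$ while the family converges. By dominated convergence and uniqueness, $\Gamma^{u,s}(i\lambda/2+s)$ converge locally uniformly to the solutions $\Gamma_0^{u,s}(s)$ for the limiting family at $\delta=0$. In particular the outer arcs converge.

### The splitting

Work in the rectangle $|\operatorname{Re}t|\le3$, $|\operatorname{Im}t|\le\frac12\operatorname{Re}\lambda-2R$. Let $\Delta(t)$ be the difference in $E$ between $\Gamma^u(t)$ and the point of the stable manifold with the same first coordinate. Cauchy's estimate in (3) gives
$$\Delta(t+1)=e^{b(t)}\Delta(t),\qquad b=O(\rho^2).$$
The equation $\beta(t+1)-\beta(t)=b(t)$ is solved by the continuation from $0<\operatorname{Re}t<1$ of
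$$\beta(t)=\frac1{2i}\int b(t')\cot\pi(t'-t)\,dt',\tag{4}$$
where the integral runs up the imaginary axis. The derivative of the kernel decays exponentially, so $\beta'=O(\rho^2)$ away from the ends. After subtracting $\beta(0)$, we have $\beta=O(\rho)$, and $\beta=O(\lambda^{-2})$ for bounded $t$.

The function $\Delta e^{-\beta}=\sum a_je^{2\pi ijt}$ is periodic and bounded. Hence $a_j=O(e^{-|j|(\pi\operatorname{Re}\lambda-C)})$.

Put $t=i\lambda/2+s$ and pass to the limit as above. Any limit of $\Delta e^{-\beta}$ is periodic in a lower half-plane and equals $\Delta_0(s)(1+O(1/s))$, where $\Delta_0$ is the splitting at $\delta=0$. It tends to zero at $-i\infty$. Therefore the *Stokes constant*
$$\Theta=\lim_{s\to-i\infty}e^{2\pi is}\Delta_0(s)$$
exists, and $\Delta_0=O(e^{-4\pi|s|})$ if $\Theta=0$. Moreover $a_{-1}e^{\pi\lambda}\to\Theta$ and $a_1e^{\pi\lambda}\to\bar\Theta$. Since the family was allowed to vary, $\Theta$ is continuous in the family. By Montel's theorem, the limits are uniform in a neighborhood of a given family.

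To estimate $a_0$, join the saddles by a path that follows the unstable manifold to $\Gamma^u(0)$, crosses at constant $t$, and follows the stable manifold. The form $F^*(y\,dx)-y\,dx$ has a primitive with equal values at the two saddles, since they lie on one orbit of $g$. So the path and its image enclose zero symplectic area. With (3), this gives
$$\int_0^1\Delta\,dt=O(\lambda^{-2}\sup|\Delta|),$$
the supremum being over $[0,1]$. Hence $a_0=O(\lambda^{-2}e^{-\pi\lambda})$. If $\Theta\ne0$, it follows that for bounded $t$
$$\Delta(t)=\epsilon\,[\sin2\pi(t-t_0)+O(\lambda^{-2})],\qquad \epsilon e^{\pi\lambda}\to\pm2|\Theta|.\tag{5}$$
We define $\epsilon$ and $t_0$ from $\int_0^1\Delta e^{\pm2\pi it}dt$, so that they are holomorphic in $\lambda$ and real for real $\lambda$. We may choose either sign of $\epsilon$.

### Passage by the saddle

Near each manifold use area-preserving coordinates $(t,\mathcal E)$ in which the manifold is $\mathcal E=0$ and $t$ is its parameter. Near $\Gamma^u$, the point $(t+\chi^u(t),E)$ is assigned the energy $\mathcal E=(E-E^u(t))(1+\dot\chi^u(t))$, and similarly near $\Gamma^s$. For bounded $t$ the two systems are related by
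$$t^s=t^u+O(\lambda^{-4}),\qquad \mathcal E^s=(\mathcal E^u+\Delta(t^u))(1+O(\lambda^{-4})).\tag{6}$$

Let $g^j$ carry $Z(\delta)$ to $Z(-\delta)$. At this saddle, parametrize $\Gamma^u$ by $\xi=e^{ht}$ and $g^j\Gamma^s$ by $\eta=e^{-ht}$. The wedge product of their tangent vectors is
$$J=-4\delta^2\,Z'(-\delta)\wedge Dg^jZ'(\delta)=J_0\delta^a(1+O(\delta)),$$
with $J_0\ne0$ and $a=5$ or $2$. Two shears and two cotangent lifts give coordinates $(\xi,\eta)$ of constant Jacobian $J$ in which these parametrized curves are the axes. Preservation of area on the axes forces
$$F(\xi,\eta)=\big(e^h\xi(1+O(\lambda^C\xi\eta)),\ e^{-h}\eta(1+O(\lambda^C\xi\eta))\big).$$
The energy conjugate to the time along either axis is $hJ\xi\eta$.

The sizes and derivatives of all these charts are controlled by powers of $\lambda$. When $\mathcal E$ is exponentially small, each step therefore advances $t$ by one and conserves $\ln\mathcal E$, up to exponentially small errors. The same accuracy holds for changes of chart along one manifold. There are only $O(\lambda^2)$ steps. To this accuracy, $F^ng^j$ takes the stable coordinates $(t,\mathcal E)$ to the unstable coordinates
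$$\big(t+n+h^{-1}\ln(\mathcal E/hJ),\ \mathcal E\big).\tag{7}$$

Choose the sign of $\epsilon$ to be that of $J$, and put
$$\theta=2\pi(t-t_0),\qquad w=\mathcal E/\epsilon,\qquad \Psi=\lambda\ln(\lambda\epsilon/hJ).$$
Equations (5)–(7) give the separatrix mapping of Chirikov (1979) with the following error bounds.

**Lemma 1.** *Suppose $\Theta\ne0$. For bounded complex $\theta$ and $|w|\le|\lambda|$, the iterate $F^ng^j$ is*
$$w'=w+\sin\theta+O(\lambda^{-2}),\qquad \theta'=\theta+\lambda\ln(w'/\lambda)+\Psi(\lambda)+2\pi n+O(\lambda^{-2}),\tag{8}$$
*provided $|w'|\ge\frac1{10}$ and $\theta'$ is bounded. The intermediate points stay within $o(1)$ of $z=0$. For $|\operatorname{Im}\lambda|\le\frac12$,*
$$\Psi\sim-\pi\lambda^2,\qquad \Psi'\sim-2\pi\lambda,\qquad \Psi''=O(\lambda).\tag{9}$$
*The estimates are uniform in a neighborhood of the family.*

Here (9) follows from Cauchy's estimate, because $\Psi/\lambda+\pi\lambda-(a+2)\ln\lambda$ tends to a constant in the strip.

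For real data with $w'\le-\frac1{10}$, the time in (7) has imaginary part $\lambda/2$. The orbit then follows $\gamma$ out past the outer arc, at an exponentially small distance. Its position on $\gamma$ is the real part of the time in (7).

## Properties of the Quadratic Mapping

**Lemma 2.** *At $K=0$ and at $K=9/16$, the Stokes constant of $Q_K$ is nonzero, and some point of the outer arc escapes to infinity.*

That $\Theta\ne0$ at $K=0$ is known (Gelfreich and Sauzin, 2001). We extend the positivity argument for that case to the resonance.

*Proof that $\Theta\neq0$.* Suppose $\Theta=0$. Define $\sigma(s)$ so that $\Gamma_0^u(s)$ and $\Gamma_0^s(s+\sigma)$ have the same first coordinate in (3). As $s\to-i\infty$, we have $\sigma\to0$ and $\sigma(s+1)-\sigma(s)=O(e^{-3\pi|s|})$.

By (4), $e^{2\pi is}\sigma$ is a bounded function plus a periodic one. The periodic part is $o(e^{2\pi|s|})$, so it too is bounded. In the original coordinates, therefore,
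$$\Gamma_0^u-\Gamma_0^s=O(|s|^{-2}e^{-2\pi|s|})$$
on the lower imaginary axis, and by reality on the upper one.

Apply Cauchy's formula to the two half-planes outside a disc. It shows that $\Gamma_0^u$ has an asymptotic series $\sum c_ns^{-n}$ with $c_n=O((n-3)!\,(2\pi)^{-n})$. Consider the Borel transform
$$s^{-n}\mapsto(2i)^n\vartheta^{n-1}/(n-1)!.$$
It turns products into convolutions, and a shift of $s$ by $\frac12$ into multiplication by $e^{-i\vartheta}$. The transform of our series is continuous on $0\le\vartheta\le\pi$, and remains so after any translation of $s$.

At $K=0$ the equation is $x(s+1)-2x(s)+x(s-1)=2x(s)^2$, with $x=3s^{-2}+\cdots$. Two such formal solutions can first differ only at order $s^{-3}$, so the solution is unique up to translation. We may therefore take it even. Its transform $-Y=-12\vartheta+\cdots$ is real, and
$$2\sin^2\vartheta\;Y=Y*Y.$$
Hence $Y$ has no first zero in $(0,\pi)$. At $\vartheta=\pi$ the left side vanishes and the right side is positive, which is a contradiction.

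At $K=9/16$, put $x=-\frac34+\frac12u$. The mapping becomes
$$u_{t+1}+u_t+u_{t-1}=u_t^2.\tag{10}$$
Since $u_{t+3}-u_t=u_{t+2}^2-u_{t+1}^2$, the leading term of $(u_0,u_1,u_2)$ is $(0,1,-1)/s$, up to a cyclic shift. Two such formal solutions can first differ only by a multiple of $(0,1,-1)/s^2$, which again comes from a translation.

By reversibility we may thus write $u_0=U(s)$, $u_1=V(s+\frac12)$ and $u_2=V(-s-\frac12)$, with $U$ even. Then
$$V(\tfrac12-s)+U(s)+V(\tfrac12+s)=U(s)^2,\qquad U(s-\tfrac12)+V(s)+V(-s)=V(s)^2 .$$
These give $U=\frac12s^{-2}+\cdots$ and $V=s^{-1}+\frac14s^{-2}+\cdots$. Write their transforms as $-Y$ and $iW$, where $Y=2\vartheta+\cdots$ is real and $W=2+i\vartheta+\cdots$. The equations become
$$2\operatorname{Im}(e^{i\vartheta}\bar W)=Y+Y*Y,\qquad W*W=e^{i\vartheta}Y+2\operatorname{Im}W.\tag{11}$$

For small $\vartheta$ we have $0<\arg W(\vartheta)<\vartheta$. Suppose this holds on $(0,\vartheta)$, with $\vartheta\le\pi$. Arguments add under multiplication and the sector is convex, so $0<\arg(W*W)(\vartheta)<\vartheta$.

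If $\vartheta<\pi$, the second equation of (11) gives $Y>0$ and $\operatorname{Im}W>0$ on $(0,\vartheta]$. The first then gives $\operatorname{Im}(e^{i\vartheta}\bar W)>0$. So the inequality for $\arg W$ persists on all of $(0,\pi)$. It follows that $\operatorname{Im}(W*W)(\pi)>0$, whereas (11) makes $(W*W)(\pi)$ real. This is again a contradiction.

*Proof of escape.* At $K=0$, the sequence $x_t$ on the unstable branch is positive, increasing and convex, so it tends to infinity.

For (10), put $b=u_0$, $m=-u_1$ and $a=u_2$. Three steps give
$$a=m^2+m-b,\qquad b'=a^2-a+m=b+a^2-m^2,\qquad m'=a+b'-b'^2.$$
Substitution shows that the unstable branch starts with $b=\frac12m^2-\frac14m^3+O(m^4)$. So it starts in the region $m>0$, $0\le b\le\frac12m^2$.

This region is preserved by any step with $a\le\frac34$. To see this, define $\nu>0$ by $\nu+\frac12\nu^2=a$. Then $m\le\nu<0.6$, and
$$0\le b'\le b^*=\tfrac12\nu^2+\nu^3+\tfrac14\nu^4 .$$
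The function $\sqrt{2b}-b+b^2$ is increasing. Its value at $b^*$ is at most $a$, because $\sqrt{2b^*}\le\nu+\nu^2$ and $b^{*2}\le\nu^3$. Thus $\sqrt{2b'}\le m'$. Also $m'\ge a\ge m+\frac12m^2$.

Consequently $a$ reaches $\frac34$ along the branch. One step later the branch is still in the region and has $a>1$. So some point of the branch in the region has $a=1$. There $0.618\le m\le0.7321$, and
$$1.196\le m'=1+m-m^2\le1.237,\qquad 1.894\le u_5=m'^2+m'-m\le2.15 .$$
Hence $u_6=u_5^2-u_5+m'>2.88$, and $u_7=u_6^2-u_6-u_5>\max(3,u_6)$. The identity $u_{t+1}-u_t=u_t(u_t-3)+u_t-u_{t-1}$ now shows that the orbit escapes. ∎

Fix from now on a small open neighborhood $\mathcal U$ of the family $Q_K$, on a polydisc about its third-order resonance, in which Lemma 1 holds uniformly.

## Islands around Islands

A *window* is a member of $\mathcal U$ obtained from an iterate of $S_k$, acting on the plane. We allow a real holomorphic change of coordinates with constant Jacobian, depending on $k$, and a univalent change of parameter. We impose two conditions.

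1. The resonance occurs at $\ln k=\kappa>6$, and the parameter disc lies in $|\ln k-\kappa|<1$.
2. At the resonance, an iterate of $S_k$ carries part of the outer arc to an arc on which $\theta$ varies by more than $2\pi$ and $r$ by less than $k/8$.

The *weight* of a window is $c=\lim\lambda\,|\ln k-\kappa|$ as $\ln k\to\kappa$.

**Lemma 3.** *A window exists.*

*Proof.* Let $\alpha=\pi/2$, $\beta=2\pi l-\pi/6$ and $k_l=2(\beta-\alpha)$, with $l$ a large integer. At $k=k_l$ the periodic sequence $\alpha,\beta,\beta,\dots$ solves $\theta_{t+1}-2\theta_t+\theta_{t-1}=k\sin\theta_t$.

Let $|k-k_l|\le1$ and $\theta_{3i}=\alpha+X_i$, with $|X_i|\le10$. The implicit function theorem gives the two intermediate angles as $\beta+\Xi(X_i,X_{i+1})$ and $\beta+\Xi(X_{i+1},X_i)$, where
$$\Xi=O(1/k),\qquad \partial_2\Xi=\tfrac43k^{-2}(1+O(1/k)).$$
The remaining equation is
$$\Xi(X_i,X_{i+1})+\Xi(X_i,X_{i-1})=k\cos X_i+2X_i-k_l .$$
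Choose $X_c\approx2/k$ so that $T(X)=k\cos X+2X-k_l-2\Xi(X,X_c)$ is critical at $X_c$. Then $T(X_c)=k-k_l+O(1/k)$. Put
$$X=X_c-\tfrac{16}3k^{-3}(x+\tfrac12),\qquad K=\tfrac14+\tfrac9{128}k^5\,T(X_c).$$
For $X_i=o(1)$ the equation becomes
$$(x_{i+1}+\tfrac12)+(x_{i-1}+\tfrac12)=2(x_i+\tfrac12)^2+\tfrac12-2K,\tag{12}$$
with each of the three parenthesized terms multiplied by $1+o(1)$. This is $Q_K$.

Take as coordinates $x_0$ and the corresponding rescaling of $\theta_{-1}-\beta-\Xi(X_0,X_c)$. They have constant Jacobian. In them $S_k^3\to Q_K$ uniformly on bounded complex sets as $l\to\infty$. So for large $l$ we have a member of $\mathcal U$ satisfying condition 1.

For condition 2, follow the unstable branch at the resonance, writing $X(s)$ for its coordinate. As long as $|X|\le9$ up to $s+1$, we have $T(X(s))=O(k^{-2})$. By continuity $X(s)-X_c=O(k^{-3/2})$, so (12) applies.

By Lemma 2, some orbit on the branch reaches $x_i\ge\max(100,|x_{i-1}|)$. After that, (12) at least doubles $x_i$ at every step. Hence there is a first $s_1$ with $|X(s_1)|=9$. On $[s_1-1,s_1]$, the angle $\theta$ varies by more than $2\pi$ and $r=\theta_0-\theta_{-1}$ varies by less than $19$. ∎

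Now let $g$ belong to $\mathcal U$, or be any fixed family with $\Theta\ne0$. For a large integer $n$, put
$$\ln k=(\Psi+2\pi n)/\lambda,\qquad r=kw-\lambda .$$
For bounded $r$, $\theta$ and $\ln k$, the mapping (8) becomes
$$r'=r+k\sin\theta,\qquad \theta'=\theta+\lambda\ln(1+r'/\lambda),\tag{13}$$
with errors $O(\lambda^{-2})$. This tends to $S_k$. By (9), $\lambda\sim\sqrt{2n}$ and $d\ln k/d\lambda\to-2\pi$, so $\ln k$ is a univalent parameter.

Given a window, take the corresponding iterate of (13) in the window's coordinates. This is a family that tends to the window as $n\to\infty$, and so lies in $\mathcal U$. We call it a *child* of $g$, and write $\lambda'$ for its own value of $\lambda$. Islands of this kind in a thin layer were studied by Simó and Treschev (2008).

An *exit arc* of a family is an arc that stays within $1/\lambda$ of the outer arc and has its ends within $1/\lambda$ of the ends of that arc. For $\lambda=\infty$ it is the outer arc itself.

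**Lemma 4.** *Fix a window. The following hold for real parameters as $\lambda,\lambda'\to\infty$, uniformly for $g\in\mathcal U$.*

*(a) There is a constant $\kappa'$ such that, with $\psi=\Psi-\kappa\lambda-\kappa'$ and $\ln k$ above its resonant value,*
$$\frac{d(1/\lambda')}{d\ln k}\sim\frac1c,\qquad \frac{\lambda}{\lambda'}\sim\frac{\psi(\lambda)+2\pi n+O(1/\lambda)}{c}.$$

*(b) One step of the child consists of between $\lambda$ and $\lambda^3$ steps of $g$, all within $o(1)$ of $z=0$. The change from the child's coordinates to those of $g$ has derivative at most $1$ and Jacobian at least $e^{-4\lambda}$ in absolute value.*

*(c) Every exit arc of the child, also for $\lambda'=\infty$, has a subarc that is carried to an exit arc of $g$ by at most $\lambda^3$ steps of $g$.*

*Proof.* The resonance occurs when the trace at the child's fixed point is $-1$. By (13), this trace is a holomorphic function of $(\ln k,1/\lambda)$, up to $O(\lambda^{-2})$. So the resonance is at $\ln k=\kappa+\kappa'/\lambda+O(\lambda^{-2})$. Convergence of the child to the window now gives (a). Part (b) follows from $n\sim\frac12\lambda^2$ and (5).

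For (c), condition 2 and continuity give, after a bounded number of applications of (8), an arc with the following property: $\theta$ fills an interval of length $2\pi$, and $w\in[a,a+\frac18]$ with $\frac18\le a\le\lambda/400$. On such an arc $w'$ takes every value in $[a-\frac34,a+\frac34]$.

If $a\ge\frac12$, take a subarc on which $w'$ runs through $[a-\frac38,a-\frac14]$. There $\lambda\ln w'$ varies by at least $50$. For a suitable integer $n$ in (8), a further subarc is therefore mapped to an arc of the same kind, with $a$ reduced by $\frac38$.

Once $a<\frac12$, take a subarc on which $w'$ runs through $[-\frac14,-\frac18]$. It follows $\gamma$, spread over a time interval of length of order $\lambda$. So one of its iterates contains an exit arc. There are at most $\lambda/100$ rounds, each of at most $2\lambda^2$ steps. ∎

**Lemma 5.** *There is a sequence of windows with distinct $\kappa_m$ and $\sum c_m=\infty$.*

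*Proof.* Let the window of Lemma 3 have weight $c_0$. Use it both as the family $g$ and as the window, and take $n=m$ large. The resulting child is an iterate of $S_k$ in suitable coordinates. It satisfies condition 2 by Lemma 4(c) and continuity, so it is a window.

Its resonance occurs where the parent has $\psi(\lambda)=-2\pi m+o(1)$, so the $\kappa_m$ are distinct. There the parameter $\ln k$ of the original standard mapping changes with $\lambda$ at the rate $c_0/\lambda^2$, while that in (13) changes at the rate $2\pi$. Hence
$$c_m\sim c_0\cdot\frac{c_0}{2\pi\lambda^2}\sim\frac{c_0^2}{4\pi m}.\qquad∎$$

## Trapping Statistics

Fix a family $g_\mu$ with one of our two bifurcations and with $\Theta\ne0$. Let $\mathcal B$ be a closed square in its domain with $z=0$ in its interior. Assume that at $\mu=0$ some point of the outer arc lies outside $\mathcal B$ or is carried outside it by iteration. This is automatic if $\mathcal B$ is small.

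A *descendant* is this family, or a family obtained from it by passing repeatedly to a child. Fix an integer $\Lambda\ge\max(8,8\pi/c_0)$.

A *state* is a descendant together with a dyadic interval $I$ of values of $\mu$, on which the descendant's $\lambda$ ranges over $[\lambda_*,\lambda_*+L]$ with $\lambda_*^{1/2}\le L\le3\lambda_*^{1/2}$. Its *level* is $\ell=\lfloor\log_\Lambda\lambda_*\rfloor$.

The parameter disc of every descendant is mapped univalently into the $\mu$-plane. By Koebe's distortion theorem, $d\lambda/d\mu$ is constant on $I$ up to a factor $1+o(1)$ as $\ell\to\infty$. This holds however many generations are involved.

A *move* partitions $I$ into the intervals of states whose families are children of the given one.

**Lemma 6.** *Every state of sufficiently high level $\ell$ admits two moves:*

- *a down move, in which all the new states have level $\ell-1$;*
- *an up move, in which they have level $\ell+1$, except on a fraction at most $\epsilon_\ell$ of $I$ where they have level $\ell-1$.*

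*Here $\epsilon_\ell\to0$, uniformly for families in $\mathcal U$. Each new interval $I'$ satisfies $\lambda_*\le|I|/|I'|\le\lambda_*^3$, and Lemma 4(b,c) holds for each child used.*

*Proof.* Divide $I$ into equal dyadic pieces on which $\Psi$ varies by about $\lambda_*^{-1/4}$. Let $\ell'=\ell\pm1$. Suppose a piece contains a point at which, for a given window and some $n$,
$$\psi(\lambda)+2\pi n\in c\,\lambda_*\Lambda^{-\ell'}\,[\tfrac14,\tfrac12].\tag{14}$$
By Lemma 4(a), $\lambda'/\Lambda^{\ell'}$ lies in $[2-o(1),4+o(1)]$ on the piece, and $\lambda'$ varies there by an amount of order $\lambda_*^{3/4}$. Successive halving partitions the piece into states of level $\ell'$, with $|I|/|I'|\asymp\lambda_*^2$.

For $\ell'=\ell-1$ and the window of weight $c_0$, the interval in (14) has length at least $2\pi$. Every piece then qualifies, and we have the down move.

For $\ell'=\ell+1$, use a finite number of the windows of Lemma 5. Any pair $(\psi_m,\psi_{m'})$ with $m\ne m'$ becomes uniformly distributed modulo $2\pi$ on $I$. To check this, take integers $(a,b)\ne(0,0)$ and consider the mean of $e^{i(a\psi_m+b\psi_{m'})}$ with respect to $\lambda$. If $a+b\ne0$, it is $O(1/\lambda_*)$ by (9) and integration by parts. If $a+b=0$, the phase is linear with nonzero slope, and the mean is $O(1/L)$.

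The events (14) are thus asymptotically independent in pairs. Their probabilities are at least $c_m/(8\pi\Lambda)-o(1)$, once finitely many large weights are discarded. By Chebyshev's inequality, the probability that none occurs is at most
$$8\pi\Lambda\Big/\sum c_m+o(1).$$
Use the down move on the pieces that do not qualify. Finally, let the number of windows grow with $\ell$, slowly enough that all these estimates remain valid. ∎

A *chain* is a sequence of states, each produced by a move from the one before. Its *length* is $d=\log_2(|I_{\rm first}|/|I_{\rm last}|)$. Put $G=\Lambda^4$. The *cost* $\Sigma$ of a chain is the sum of $G^\ell$ over the levels from which its moves are made.

**Lemma 7.** *Suppose a chain starts from the original family at a sufficiently high level, and $\mu$ lies in its last interval. Then*
$$P_t\ge c_*e^{-C_*\Sigma}\qquad\text{for }t<2^{d/3}.$$
*The constant $C_*$ is absolute, and $c_*>0$ depends only on the family and $\mathcal B$.*

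*Proof.* Let $\lambda_0,\dots,\lambda_{n-1}$ belong to the families from which the moves are made. Then $\sum\lambda_i^4\le2G\Sigma$.

Start from the outer arc of the last family and apply Lemma 4(c) $n$ times. Part of that arc is carried to an exit arc of the original family. This exit arc passes close to the center of a fixed disc, all of whose points leave $\mathcal B$ in a bounded time.

The $i$th transfer takes at most $\lambda_i^3$ steps, in a compact region where the derivatives are uniformly bounded. It therefore expands distances by at most $e^{\lambda_i^4}$. So in the coordinates of the last family there is a disc of radius $\mathrm{const}\cdot e^{-\sum\lambda_i^4}$, all of whose points leave $\mathcal B$. By Lemma 4(b), it has area at least $\mathrm{const}\cdot e^{-C\Sigma}$ in the original coordinates, and its points leave within $\mathrm{const}+e^{C\Sigma}$ steps.

These points lie in the domain of the last family, so they remain in $\mathcal B$ throughout one step of that family. By Lemma 4(b) and Lemma 6, this takes at least $\prod\lambda_i\ge2^{d/3}$ steps of the original mapping.

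Some exit time is shared by a subset of area at least $\mathrm{const}\cdot e^{-2C\Sigma}$. Since $A_t$ is nonincreasing, the lemma follows. ∎

## Results for Most Parameters

We now need arbitrarily long chains whose cost is at most a constant times their length. At a bounded level, the chance of falling out of the range where moves exist does not tend to zero. At high levels, the cost per move is large. The following construction, in the spirit of restart arguments in percolation, overcomes both difficulties.

A *strategy* assigns to each state of a given level, with family in $\mathcal U$, a finite set of chains starting there whose last intervals are disjoint. Probabilities are normalized lengths in the first interval. The strategy *fails* on the part not covered, and its cost there is counted as zero. When strategies are applied in succession, the bounds on their failure probabilities add, and so do the bounds on their mean costs.

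Call a sequence *negligible* if it decays faster than every exponential in $\ell$.

To *climb* from level $\ell$, make up moves until level $\ell+1$ is reached, allowing at most $m=\lfloor\ell/2\rfloor$ of them. Failure requires at least $m/2$ downward outcomes. Its probability is therefore at most
$$\phi_\ell=2^m\Big(\sup_{j\ge\ell/2}\epsilon_j\Big)^{m/2},$$
which is negligible.

To *hold* at level $\ell$, make a down move and then climb. A climb or a hold from level $\ell$ has length between $1$ and $C\ell^2$, and cost at most $\ell G^\ell$.

**Lemma 8.** *Put $L_\ell=G^{2\ell}$. For all $\ell$ beyond some $\ell_1$ there is a strategy $B_\ell$, leading from level $\ell$ to level $\ell$, such that:*

- *every chain has length between $L_\ell$ and $2L_\ell$, and cost at most $2L_\ell G^\ell$;*
- *the failure probability is at most $f_\ell=2L_\ell\phi_{\ell-1}$, which is negligible;*
- *the mean cost is at most $C_1L_\ell$, with $C_1$ independent of $\ell$.*

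*Proof.* Let $B_{\ell_1}$ consist of holding until the length reaches $L_{\ell_1}$. Suppose $B_\ell$ has been constructed, uses no level above $\ell$, and has lengths at most $\beta_\ell L_\ell$ and mean cost at most $\gamma_\ell L_\ell$. From a state of level $\ell+1$, form two strategies.

The *attempt* makes a down move, applies $B_\ell$ a total of $G^2$ times, and climbs. Its lengths lie between $L_{\ell+1}$ and $\beta_\ell L_{\ell+1}+C\ell^2$. It fails with probability at most $G^2f_\ell+\phi_\ell$.

The *reserve* starts from the same state and holds until its length exceeds $\beta_\ell L_{\ell+1}+C\ell^2$.

The intervals are dyadic, so each last interval of the reserve is either inside a last interval of the attempt or disjoint from all of them. Let $B_{\ell+1}$ consist of the chains of the attempt, together with the reserve chains of the second kind.

We may take $\beta_{\ell+1}=\beta_\ell+O(\ell^2/L_{\ell+1})$. So $\beta_\ell\le2$ for all $\ell$ if $\ell_1$ is large. Each chain then has at most $2L_{\ell+1}$ moves, which gives the bound on its cost.

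The new strategy fails only where the reserve fails. This has probability at most $2L_{\ell+1}\phi_\ell$.

The reserve is used only where the attempt fails. So we may take
$$\gamma_{\ell+1}=\gamma_\ell+(\ell+1)G^{-\ell-1}+2G^{\ell+1}(G^2f_\ell+\phi_\ell).$$
The increments are summable, and hence $\gamma_\ell$ is bounded. ∎

**Theorem 2.** *There is an absolute constant $p$ with the following property. Let $g_\mu$ and $\mathcal B$ satisfy the assumptions at the start of the previous section. Then $P_t\ge t^{-p}$ for all sufficiently large $t$, for every $\mu\in(0,\varepsilon)$ apart from a set whose measure is $O(\varepsilon^N)$ for every $N$. At a third-order resonance the same holds on $(-\varepsilon,0)$.*

*Proof.* By successive halving, cover the parameters in question by disjoint states of the original family, of total length at most $2\varepsilon$. Make a down move. The resulting states have families in $\mathcal U$ and levels $\ell\ge\mathrm{const}\cdot\ln(1/\varepsilon)$.

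From such a state, carry out stages $j=\ell,\ell+1,\dots$. Stage $j$ applies $B_j$ a total of $L_j^2$ times and then climbs. The probability of ever failing is at most
$$\sum_{j\ge\ell}(L_j^2f_j+\phi_j).$$
This is negligible in $\ell$, and hence is $O(\varepsilon^N)$ for every $N$.

Given all that precedes it, each application of $B_j$ has mean cost at most $C_1L_j$ and cost at most $2L_jG^j$. Apply Chebyshev's inequality to the martingale obtained by subtracting the conditional means. The probability that the $L_j^2$ applications together cost more than $(C_1+1)L_j^3$ is at most
$$\frac{L_j^2\,(2L_jG^j)^2}{L_j^6}=\frac4{L_j}.$$
By the Borel–Cantelli lemma, this happens only finitely often for almost every $\mu$.

Take such a $\mu$ at which there is no failure. For all large $j$, the chain built by the end of stage $j$ has length at least $L_j^3$ and cost at most $2(C_1+2)L_j^3$. Given a large $t$, choose $j$ with
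$$2^{L_{j-1}^3/3}\le t<2^{L_j^3/3}.$$
Then $L_j^3\le3G^6\log_2t$. Lemma 7 gives $P_t\ge t^{-p}$ for large $t$, with $p=1+6C_*(C_1+2)G^6/\ln2$. ∎

Theorem 1 follows from Theorem 2 and Lemma 2.

## Discussion

The assumptions of Theorem 2 persist under small analytic changes of the family. Near the accelerator mode of order $n$ of the standard mapping, put $\theta=\pi/2-4x/k$ and $K=k(k-2\pi n)/8$. In the accelerating frame, the mapping tends to $Q_K$ on bounded complex sets as $n\to\infty$. So for every large $n$, Theorem 1 also holds for the durations of the accelerated flights, with the same $p$ and with $K_0$ moved to the corresponding bifurcation value.

At the parameters we have found, Karney's correlation function $C_\tau=\sum_{t\ge\tau}P_t\big/\sum_tP_t$ is at least $\mathrm{const}\cdot\tau^{1-p}$, and the $p$th moment of the trapping time is infinite. In his random walk, whose steps last as long as the trapped segments,
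$$\langle|r_t-r_0|^q\rangle\ge t^qC_t\ge\mathrm{const}\cdot t^{\,q+1-p}.$$
For $q>2p-2$ this exceeds the diffusive rate $t^{q/2}$. Such nearly ballistic growth of high moments is a feature of what Castiglione *et al.* (1999) call strong anomalous diffusion.

The result is only a lower bound, and it applies near the bifurcations, so it says nothing about the particular value $K=0.1$. The exponent it gives is presumably far larger than the observed value of about $1.5$. To conclude in this way that the diffusion coefficient is infinite on a set of positive measure, one would need $p\le2$. That is not proved here.
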